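# The rate–distortion–MMSE identity for free, penalized and prescribed output laws, and a sharp bound for log-concave sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merhav expressed a rate–distortion function as an integral of the minimum mean square error (MMSE) in estimating the distortion from the source symbol. We show that his formula is the case α = 1 of an identity whose integrand is the least value of *variance + bias²/α*. The case α = ∞ is the output-constrained rate–distortion function, and α = 0 is Shannon's. For α > 0 we prove the identity on arbitrary alphabets under a second-moment condition alone. For α = 0 we prove it for finite reproduction alphabets, and in limiting form for general ones. We then bound the integrand sharply for squared error in $\mathbb R^n$ when one marginal is log-concave. It follows that the cost of the entropic transport plan exceeds the optimal cost by at most $n\varepsilon/2$ at every regularization level $\varepsilon$. We also obtain a convexity theorem that strengthens the information-constrained Talagrand inequality.

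## 1. The problem and previous results

Let $p,q$ be probability measures on standard Borel spaces $\mathcal X,\mathcal Y$, and let $\mu=p\otimes q$. Let $d\ge0$ be measurable and put $\Delta=d(X,Y)$. Write $K$ for relative entropy. All joint laws $\pi$ below have first marginal $p$. For $\alpha\in[0,\infty]$, with the convention $0\cdot\infty=0$, define

$$\Phi_\alpha(\pi)=I_\pi(X;Y)+\alpha K(\pi_Y\|q),$$

$$\mathsf R_\alpha(D)=\inf\{\Phi_\alpha(\pi):E_\pi\Delta\le D\},\qquad F_\alpha(s)=\inf_\pi\{\Phi_\alpha(\pi)+sE_\pi\Delta\}.$$

Three cases are classical:

- $\mathsf R_0$ is Shannon's rate–distortion function.
- $\mathsf R_1$ is the rate of a random codebook drawn from $q$ [2].
- $\mathsf R_\infty$ is the rate with output law exactly $q$ [3]. Its Lagrangian $F_\infty$ is entropic optimal transport.

**Merhav's theorem.** For finite alphabets, let $\pi_s(y|x)\propto q(y)e^{-sd(x,y)}$. Theorem 1 of [1] gives the parametrization

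$$D_s=D_0-\int_0^s \mathrm{mmse}_t(\Delta|X)\,dt,\qquad R(D_s)=\int_0^s t\,\mathrm{mmse}_t(\Delta|X)\,dt .$$

It is stated for $\mathsf R_\infty$, but the function it computes is $\mathsf R_1$. For example, take Hamming distortion with $p=(\frac12,\frac12)$ and $q=(\frac34,\frac14)$. Every coupling has $E\Delta\ge\frac14$, yet the formula gives $D_s\to0$ at finite rates. The gap in the proof is that the codeword selected by the encoder need not have law $q$. Also, since $q$ stays fixed during the integration, the formula does not in general trace Shannon's curve.

**Derivative formulas.** For $\alpha=\infty$, the value is analytic in the regularization parameter for bounded costs [4], and there is an ODE for discrete marginals [5]. In those settings, the case $\alpha=\infty$ of (2) below can be read off the linearized Schrödinger system, and I do not claim it as new there. Conforti and Tamanini [6] compute two derivatives for diffusion costs and bounded, compactly supported densities. For $\alpha=0$ and finite alphabets, Agmon [7] computes derivatives of the optimal channel away from bifurcations.

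**Squared error.** For the cost $\frac12|x-y|^2$ on $\mathbb R^n$, Malamut and Sylvestre [8] show that the entropic plan has excess cost $n\varepsilon/2+o(\varepsilon)$ when both marginals have compact support and finite Fisher information. With finite entropies and $2+\delta$ moments, they obtain the order $\Theta(\varepsilon)$. More recent small-$\varepsilon$ expansions are in [9, 10].

At finite rates with one Gaussian marginal, Bai, Wu and Özgür [11] proved an information-constrained Talagrand inequality, and Liu [12] gave two-sided bounds up to constants. A sharp Gaussian comparison for $p=q$ is in [13].

## 2. Results

Regard $f(X)$ as an estimator of $\Delta$ and $Y$ as an unknown parameter. The bias is $b_f(Y)=E_\pi[\Delta-f(X)\mid Y]$. Define

$$V_\alpha(\pi)=\inf_{f\in L^2(p)}\Big\{E_\pi\operatorname{Var}(\Delta-f(X)\mid Y)+\frac1\alpha E_\pi\, b_f(Y)^2\Big\}.\tag{1}$$

In particular, $V_\infty\le V_1\le V_0$, and

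$$\begin{aligned}
V_\infty&=\inf_{f,g}E(\Delta-f(X)-g(Y))^2,\\
V_1&=\mathrm{mmse}(\Delta|X),\\
V_0&=\inf\{E(\Delta-f(X))^2: b_f=0\}.
\end{aligned}$$

**Theorem 1.** Let $0<\alpha\le\infty$ and $d\in L^2(\mu)$. For each $s\ge0$, the problem $F_\alpha(s)$ has a unique minimizer $\pi_s$. The function $D_s=E_{\pi_s}\Delta$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. At every $s>0$,

$$D_s'=-V_\alpha(\pi_s).\tag{2}$$

For $0\le s\le\infty$,

$$D_s=D_0-\int_0^sV_\alpha(\pi_t)\,dt,\qquad \mathsf R_\alpha(D_s)=\int_0^s tV_\alpha(\pi_t)\,dt,\tag{3}$$

where $D_0=E_\mu\Delta$ and $D_\infty=\inf\{D:\mathsf R_\alpha(D)<\infty\}$.

No boundedness, compactness, continuity or exponential moment is assumed.

**Theorem 2 (Shannon's function).** Put $D_s=F_0'(s+)$.

(a) Let $\mathcal Y$ be finite and $d(\cdot,y)\in L^2(p)$ for all $y$. For $t>0$, let $\pi_t$ be any minimizer of $F_0(t)$ whose output support is minimal under inclusion. Let $j_t=D_{t-}-D_t$, the width of the linear piece of $\mathsf R_0$ with slope $-t$. Then

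$$D_s=\min_yE\,d(X,y)-\int_0^sV_0(\pi_t)\,dt-\sum_{0<t\le s}j_t,$$

$$\mathsf R_0(D_s)=\int_0^stV_0(\pi_t)\,dt+\sum_{0<t\le s}t\,j_t.$$

Moreover, $j_t=0$ if the functions $e^{-td(\cdot,y)}$ are linearly independent in $L^2(p)$.

(b) Let $\mathcal Y$ be Polish, $d$ continuous in $y$, $q$ of full support, and $d\in L^2(\mu)$. Write $\pi_{\alpha,t}$ for the minimizers in Theorem 1. For all but countably many $s>0$,

$$D_s=E_\mu\Delta-\lim_{\alpha\downarrow0}\int_0^sV_\alpha(\pi_{\alpha,t})\,dt,\qquad \mathsf R_0(D_s+)=\lim_{\alpha\downarrow0}\int_0^stV_\alpha(\pi_{\alpha,t})\,dt.$$

Thus in (a), the integrand for Shannon's function is the error of the best *unbiased* estimator. The source alphabet is arbitrary, and the formula holds through all bifurcations.

Merhav asked whether estimation-theoretic bounds on the integrand give useful rate–distortion bounds. Our last theorem gives a sharp one. Let $\alpha=\infty$ and $d=|x-y|^2$ on $\mathbb R^n$. Put $R_s=I_{\pi_s}(X;Y)$ and

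$$\mathsf D(R)=\inf\{E|X-Y|^2:X\sim p,\ Y\sim q,\ I(X;Y)\le R\}.$$

Write $W_2=W_2(p,q)$ for the Wasserstein distance. The entropy power of a law with differential entropy $\mathsf h$ is $N=e^{2\mathsf h/n}/(2\pi e)$.

**Theorem 3.** Let $p,q$ have finite second moments. Suppose one of them has a density $e^{-U}$ with $U-\kappa|\cdot|^2/2$ convex, for some $\kappa\ge0$. The other is arbitrary. Let $N$ be the entropy power of $e^{-U}$, and set

$$\theta=\kappa N\in[0,1],\qquad \beta_s=1-\theta e^{-2R_s/n}.$$

Then $D_s$ and $R_s$ are locally Lipschitz on $(0,\infty)$, and for almost every $s$,

$$-s^2D_s'=sR_s'\le \frac{n\beta_s}{1+\beta_s}\le\frac n2.\tag{4}$$

Consequently:

1. $0\le D_s-W_2^2\le n/(2s)$ for every $s>0$.
2. $\mathsf D(R)$ is a convex function of $e^{-2R/n}$. In particular, $e^{2R/n}(\mathsf D(R)-W_2^2)$ is nonincreasing.
3. If $\kappa>0$, then $\mathsf D(R)$ is a convex function of $\sqrt{1-\theta e^{-2R/n}}$.

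The first inequality in (4) is an equality for two isotropic Gaussians, and the constant in item 1 is optimal.

**Comparison with earlier bounds.** With $\varepsilon=1/(2s)$, item 1 turns the asymptotic value $n\varepsilon/2$ of [8] into an upper bound for all $\varepsilon$. The second marginal may be discrete or singular.

By (4), the function $\varepsilon F_\infty(1/(2\varepsilon))+\frac n2\varepsilon\log\varepsilon$ is convex on $(0,\infty)$. Up to a linear term this is the rescaled Brownian Schrödinger cost, for which [6] obtains convexity to second order at $\varepsilon=0$.

Item 2 says that, at every rate, one more bit per dimension divides the excess distortion by at least four.

For $q=N(0,I)$ we have $\theta=1$, and the inequality of [11] is

$$\mathsf D(R)\le E|X|^2+n-2n\sqrt{N(p)(1-e^{-2R/n})}.$$

It follows from its case $R=\infty$, the dimensional Talagrand inequality, and the single chord in item 3 joining $R=0$ to $R=\infty$. Item 3 gives all the other chords as well.

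## 3. Proof of Theorem 1

Fix $\alpha>0$ and omit it from $\Phi$ and $F$. Put $J_s(\pi)=\Phi(\pi)+sE_\pi\Delta$. When $\alpha=\infty$, all laws considered have output marginal $q$, and the marginal divergence terms are omitted.

### Step 1. Existence and a three-point inequality

This step needs only $d\in L^1(\mu)$. It follows Csiszár's argument for I-projections [14]. When $K(\sigma\|\pi)<\infty$, set

$$\begin{aligned}B(\sigma|\pi)&=K(\sigma\|\pi)+(\alpha-1)K(\sigma_Y\|\pi_Y)\\&=\int K(\sigma_{X|y}\|\pi_{X|y})\,\sigma_Y(dy)+\alpha K(\sigma_Y\|\pi_Y).\end{aligned}$$

Then $B\ge\min(1,\alpha)K$ and $\Phi=B(\cdot|\mu)$. Suppose $J_s(\pi)$ and $J_s(\sigma)$ are finite, and let $\pi^\lambda=(1-\lambda)\pi+\lambda\sigma$. Expanding the logarithms gives

$$(1-\lambda)J_s(\pi)+\lambda J_s(\sigma)=J_s(\pi^\lambda)+(1-\lambda)B(\pi|\pi^\lambda)+\lambda B(\sigma|\pi^\lambda).$$

With $\lambda=\frac12$, Pinsker's inequality shows that every minimizing sequence is Cauchy in total variation. Since $J_s$ is lower semicontinuous, a unique minimizer $\pi_s$ exists.

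Taking $\pi=\pi_s$ gives $J_s(\sigma)-F(s)\ge B(\sigma|\pi^\lambda)$. As $\lambda\downarrow0$, lower semicontinuity and convexity give $K(\sigma\|\pi^\lambda)\to K(\sigma\|\pi_s)$, which is therefore finite. The same holds for the marginals. Hence

$$J_s(\sigma)\ge F(s)+B(\sigma|\pi_s).\tag{5}$$

The choice $\sigma=\mu$ gives $B(\mu|\pi_s)\le sD_0$, so $\pi_s$ and $\mu$ have the same null sets. The choice $\sigma=\pi_t$, together with $F(t)\le J_t(\pi_s)$, gives, for $\delta=t-s$,

$$B(\pi_t|\pi_s)+\delta(D_t-D_s)\le F(t)-F(s)-\delta D_s\le0.\tag{6}$$

In particular, $D_s$ is a supergradient of the concave function $F$ and is nonincreasing.

### Step 2. Bounded perturbations

Write $E_s$ for expectation under $\pi_s$. Let $\rho_s=d\pi_s/d\mu$ and $\eta_s=d(\pi_s)_Y/dq$. Let $\mathcal H$ be the space of bounded $h$ with $E_s[h|X]=0$. If $\alpha=\infty$, also require $E_s[h|Y]=0$. Put

$$Q(h)=E_s\operatorname{Var}(h|Y)+\alpha E_s\big(E_s[h|Y]^2\big),$$

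$$\Lambda=\log\rho_s+(\alpha-1)\log\eta_s+sd\in L^1(\pi_s).$$

For $h\in\mathcal H$ and small $|\epsilon|$,

$$J_s((1+\epsilon h)\pi_s)=F(s)+\epsilon E_s[h\Lambda]+\tfrac12\epsilon^2Q(h)+O(|\epsilon|^3).\tag{7}$$

Minimality forces $E_s[h\Lambda]=0$.

### Step 3. Uniform integrability

Let $d_1(x)=\int d(x,y)\,q(dy)$ and $d_2(y)=\int d(x,y)\,p(dx)$. Both are square integrable. We claim that

$$\rho_s\le\max(1,\eta_s)\,e^{-sT},\qquad T:=d-d_1-d_2\mathbf 1_{\{\eta_s\le1\}}-D_0/\alpha.\tag{8}$$

*Case $\alpha=\infty$.* We use the standard structure theorem [15, Theorem 4.2]: if $0\le d\in L^1(\mu)$, then

$$\rho_s=e^{u(x)+v(y)-sd(x,y)}\quad\text{with }u\in L^1(p),\ v\in L^1(q).\tag{9}$$

Here $\int u\,dp+\int v\,dq=F(s)\ge0$. The two marginal constraints and Jensen's inequality give $u\le sd_1-\int v\,dq$ and $v\le sd_2-\int u\,dp$. Adding these proves (8).

*Case $\alpha<\infty$.* By Step 2, $\Lambda=u(X)$ for some $u$. Thus $\rho_s=e^{u-sd}\eta_s^{1-\alpha}$ and $\int u\,dp=F(s)\ge0$. Integrating in $y$ and using Jensen's inequality gives

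$$u\le sd_1+(1-\alpha)K(q\|(\pi_s)_Y)\le sd_1+sD_0/\alpha.$$

Integrating in $x$ gives $\eta_s^\alpha\ge e^{-sd_2}$. Hence $\eta_s^{1-\alpha}\le e^{sd_2}$ where $\eta_s\le1$, and $\eta_s^{1-\alpha}\le\eta_s$ elsewhere. This proves (8).

It follows that $E_se^{sT}\le2$. Moreover,

$$0\le\Delta\le d_1(X)+d_2(Y)\mathbf 1_{\{\eta_s\le1\}}+D_0/\alpha+T^+.$$

The first term has a fixed law. The tails of the second are bounded by those of $d_2$ under $q$. The last has exponential tails. Therefore, for each $s_0>0$, **$\Delta^2$ is uniformly integrable under $\{\pi_s:s\ge s_0\}$.**

### Step 4. A Lipschitz estimate

Write $\|\cdot\|_s$ for the norm of $L^2(\pi_s)$. Cauchy–Schwarz and the bound $\int(\sqrt{\rho_t}-\sqrt{\rho_s})^2d\mu\le K(\pi_t\|\pi_s)$ give

$$|E_tw-E_sw|\le K(\pi_t\|\pi_s)^{1/2}(\|w\|_s+\|w\|_t).$$

Take $w=d$ and use (6) and Step 3. This yields $K(\pi_t\|\pi_s)^{1/2}\le C|t-s|$ for $s,t\ge s_0$. Consequently,

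$$|E_tw-E_sw|\le C|t-s|(\|w\|_s+\|w\|_t).\tag{10}$$

In particular, $D_s$ is locally Lipschitz on $(0,\infty)$.

### Step 5. The dual form of the integrand

Fix $s>0$ and put $V=V_\alpha(\pi_s)$. We show that

$$V=\sup_{h\in\mathcal H}\{2E_s[h\Delta]-Q(h)\}.\tag{11}$$

*Case $\alpha<\infty$.* On $L^2(\pi_s)$, let $P=E_s[\,\cdot\,|Y]$ and $A=(1-P)+\alpha P$. Then $Q(h)=\langle h,Ah\rangle$, and the objective in (1) is $\langle e,A^{-1}e\rangle$ with $e=\Delta-f(X)$. This is the square of an equivalent Hilbert norm, so an optimal $f$ exists. If $E_s[h|X]=0$, then

$$2\langle h,\Delta\rangle-Q(h)=2\langle h,e\rangle-\langle h,Ah\rangle\le\langle e,A^{-1}e\rangle.$$

For the optimal $f$, the function $h=A^{-1}e$ satisfies $E_s[h|X]=0$ and gives equality. Truncating it and recentering given $X$ approximates it by elements of $\mathcal H$.

*Case $\alpha=\infty$.* Let $\mathcal S$ be the $L^2(\pi_s)$-closure of the sums $f(X)+g(Y)$ with $f,g$ bounded. Then $V=\operatorname{dist}(\Delta,\mathcal S)^2$ and $\mathcal H\subset\mathcal S^\perp$. It suffices to prove that $\mathcal H^\perp\subset\mathcal S$, for then $\mathcal H$ is dense in $\mathcal S^\perp$.

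Let $w\in\mathcal H^\perp$. The annihilator of the bounded sums in $L^\infty(\pi_s)$ is $\mathcal H$. By Hahn–Banach, $w$ is therefore an $L^1(\pi_s)$-limit of such sums. A subsequence converges $\mu$-almost everywhere.

As in the theory of sum spaces [16], Fubini's theorem now provides a point $(x_0,y_0)$ such that

$$w(x,y)=w(x,y_0)+w(x_0,y)-w(x_0,y_0)\quad\mu\text{-a.e.}$$

So $w=f(x)-g(y)$ for measurable $f,g$. Let $[\cdot]_k$ denote truncation to $[-k,k]$. Then $|[f]_k-[g]_k|\le|w|$, so $[f]_k-[g]_k\to w$ in $L^2(\pi_s)$. Hence $w\in\mathcal S$.

### Step 6. The second-order expansion

Let $t=s+\delta$ and $\Omega(\delta)=\delta^{-2}(F(t)-F(s)-\delta D_s)$. Use $(1-\delta h)\pi_s$ as a competitor for $F(t)$. By (7) and (11),

$$\limsup_{\delta\to0}\Omega(\delta)\le-V/2.$$

For the reverse bound, fix $M$ and a bounded $f$. Put

$$e=\min(\Delta,M)-f(X),\qquad m=E_s[e|Y],\qquad z=e-m.$$

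Apply (10) to $(\Delta-M)^+$. By Step 3 there are numbers $\epsilon_M\to0$ such that, for $t\ge s/2$,

$$|D_t-D_s-E_tz-(E_t-E_s)m|\le\epsilon_M|\delta|.$$

We use the inequality $K(\sigma\|\pi)+E_\sigma w\ge-\log E_\pi e^{-w}$ twice. For the conditional laws it gives

$$\int K((\pi_t)_{X|y}\|(\pi_s)_{X|y})\,(\pi_t)_Y(dy)+\delta E_tz\ge-\tfrac12\delta^2E_t\operatorname{Var}_s(e|Y)+O(|\delta|^3).$$

For the marginals it gives

$$\alpha K((\pi_t)_Y\|(\pi_s)_Y)+\delta(E_t-E_s)m\ge-\frac{\delta^2}{2\alpha}E_sm^2+O(|\delta|^3).$$

When $\alpha=\infty$, the left side of this last inequality is zero.

Add the two inequalities and use (6). Since $\pi_t\to\pi_s$ in total variation,

$$\liminf_{\delta\to0}\Omega(\delta)\ge-\tfrac12\big(E_s\operatorname{Var}(e|Y)+\alpha^{-1}E_sm^2\big)-\epsilon_M.$$

Let $M\to\infty$ and optimize over bounded $f$, which are dense in $L^2(p)$. We obtain

$$F(s+\delta)=F(s)+\delta D_s-\tfrac12V\delta^2+o(\delta^2).$$

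For fixed $0<\gamma<1$, concavity places $D_t$ between the slopes of $F$ on $[t-\gamma|\delta|,t]$ and on $[t,t+\gamma|\delta|]$. Hence

$$|D_t-D_s+V\delta|\le\tfrac12\gamma V|\delta|+o(|\delta|).$$

Letting $\gamma\downarrow0$ proves (2).

### Step 7. Integration and endpoints

As $s\downarrow0$, the bound $\Phi(\pi_s)\le sD_0$ gives $\pi_s\to\mu$. Lower semicontinuity and $D_s\le D_0$ then give $D_s\to D_0$. By minimality,

$$\mathsf R_\alpha(D_s)=\Phi(\pi_s)=F(s)-sD_s.$$

The derivative of the right side is $sV_\alpha(\pi_s)$. This proves (3) for finite $s$.

For every $\sigma$ we have $D_s\le E_\sigma\Delta+\Phi(\sigma)/s$, so $D_s\downarrow D_\infty$. By monotonicity, $\mathsf R_\alpha(D_\infty)\ge\lim_s\Phi(\pi_s)$. Suppose this limit is finite. For $t>s$, (5) gives $B(\pi_t|\pi_s)\le\Phi(\pi_t)-\Phi(\pi_s)$. So $\pi_s$ converges in total variation, and lower semicontinuity gives the reverse inequality. ∎

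## 4. Proof of Theorem 2

For a law $\nu$ on $\mathcal Y$, define

$$Z_{s,\nu}(x)=\int e^{-sd(x,y)}\nu(dy),\qquad G(s,\nu)=-E\log Z_{s,\nu}(X),\qquad \pi^{s,\nu}=\frac{e^{-sd}}{Z_{s,\nu}}\,p\otimes\nu.$$

The chain rule gives the classical identity

$$I_\pi(X;Y)+K(\pi_Y\|\nu)+sE_\pi\Delta=G(s,\nu)+K(\pi\|\pi^{s,\nu}).\tag{12}$$

Thus $F_0(s)=\inf_\nu G(s,\nu)$. The minimizers of $F_0(s)$ are exactly the laws $\pi^{s,\nu}$ with $\nu$ minimizing $G(s,\cdot)$, and such a law has output marginal $\nu$.

### Part (a)

The derivative $\partial_sG=E_{\pi^{s,\nu}}\Delta$ is jointly continuous. By Danskin's envelope theorem, $F_0'(s+)$ and $F_0'(s-)$ are the least and greatest distortions of minimizers. Hence

$$D_0=\min_yE\,d(X,y),\qquad \mathsf R_0(D_s)=F_0(s)-sD_s=\int_{(0,s]}t\,(-dD_t).$$

If all the functions $e^{-sd(\cdot,y)}$ are independent, then $G(s,\cdot)$ is strictly convex, so $j_s=0$. It remains to identify the nonatomic part of the measure $-dD$.

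**Reduction to a face.** For $S\subset\mathcal Y$, let $\mathcal E_S$ be the set of $s>0$ at which $\pi_s$ has output support $S$. Fix $s\in\mathcal E_S$, with output law $\nu$. The condition $(\pi_s)_Y=\nu$ reads

$$E\big[e^{-sd(X,y)}/Z_{s,\nu}(X)\big]=1\qquad(y\in S).\tag{13}$$

The functions $e^{-sd(\cdot,y)}$, $y\in S$, are independent. Indeed, by (13), any linear relation among them has coefficients summing to zero. Moving $\nu$ along such a relation would shrink its support without changing $Z_{s,\nu}$.

On the open face of laws with support $S$, the function $G$ is $C^2$. This holds because $e^{-sd(x,y)}/Z_{s,\nu}(x)\le1/\nu(y)$ and $\bar d:=\max_yd(\cdot,y)\in L^2(p)$. Its Hessian in $\nu$ is positive definite at $(s,\nu)$.

The implicit function theorem gives a $C^1$ curve $\nu_t$ of critical points on this face. They satisfy (13) at parameter $t$, and they minimize over the face by convexity. Thus

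$$F_S(t):=\min_{\nu(S)=1}G(t,\nu)$$

is $C^2$ near $s$.

**The second derivative on a face.** At $t=s$, put

$$f=-\frac d{dt}\log Z_{t,\nu_t},\qquad g=\frac d{dt}\log\nu_t,\qquad r=\Delta-f(X)-g(Y).$$

These are bounded by $C(1+\bar d)$, locally uniformly in $t$. The logarithmic derivative of $\pi^{t,\nu_t}$ is $-r$. Therefore $E[r|X]=0$ and $-F_S''(s)=E[\Delta r]$. Differentiating (13) shows that $f$ is unbiased. For any unbiased $\tilde f$,

$$-F_S''(s)=E[(\Delta-\tilde f)r]=E[(\Delta-\tilde f)(\Delta-f)].$$

Taking $\tilde f=f$ shows that this number equals $E(\Delta-f)^2$. Cauchy–Schwarz then shows that it is at most $E(\Delta-\tilde f)^2$. So $-F_S''(s)=V_0(\pi_s)$.

**Assembly.** We have $F_S\ge F_0$, with equality on $\mathcal E_S$. Hence $D=F_S'$ on the set $\mathcal C_S$ of continuity points of $D$ in $\mathcal E_S$.

There are finitely many sets $S$, and each $F_S'$ is locally Lipschitz near $\mathcal E_S$. So the monotone function $D$ maps null sets of continuity points to null sets. It therefore has no singular continuous part.

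Finally, all but countably many points of $\mathcal C_S$ are accumulation points of $\mathcal C_S$. At any such point where $D'$ exists, $D'=F_S''=-V_0(\pi_s)$. This proves (a).

### Part (b)

Fix $\nu$ and $0<\epsilon<1$. Since $q$ has full support, there are laws $\nu_k\to\nu$ weakly with bounded densities relative to $q$. Put $\nu_k'=(1-\epsilon)\nu_k+\epsilon q$. Then

$$0\le-\log Z_{s,\nu_k'}\le\log(1/\epsilon)+sd_1.$$

Dominated convergence gives $\lim_kG(s,\nu_k')\le G(s,\nu)-\log(1-\epsilon)$.

By (12), the law $\pi=\pi^{s,\nu_k'}$ satisfies $I_\pi+sE_\pi\Delta\le G(s,\nu_k')$ and $K(\pi_Y\|\nu_k')<\infty$. The density bound gives $K(\pi_Y\|q)<\infty$. Using these laws as competitors shows that $F_\alpha(s)\downarrow F_0(s)$ as $\alpha\downarrow0$.

By concavity, $F_\alpha'(s)\to F_0'(s)$ wherever the latter exists. At those points, convex duality gives $F_0(s)-sD_s=\mathsf R_0(D_s+)$. Now apply (3). ∎

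## 5. Proof of Theorem 3

We use a form of the dimensional Brascamp–Lieb inequality of Bolley, Gentil and Guillin [17], and include its short proof. Applying Brascamp–Lieb to the conditional laws of an entropic plan is an idea used by Chewi and Pooladian [18].

**Lemma.** Let $e^{-\ell}$ be a probability density on $\mathbb R^n$. Suppose $\ell$ is smooth and $H=\nabla^2\ell$ lies between two positive multiples of the identity. For smooth Lipschitz $w$ and real $\lambda$,

$$\operatorname{Var}(w-\lambda\ell)\le n\lambda^2+E\langle H^{-1}\nabla w,\nabla w\rangle.$$

*Proof.* Let $\mathcal Lu=\operatorname{tr}\nabla^2u-\nabla\ell\cdot\nabla u$. The functions $\mathcal Lu$ with $u\in C_c^\infty$ are dense in the mean-zero subspace of $L^2(e^{-\ell})$ [19]. So for $k=w-\lambda\ell$,

$$\operatorname{Var}k=\sup_u\{-2E[k\mathcal Lu]-E(\mathcal Lu)^2\}.$$

Integration by parts gives

$$-E[k\mathcal Lu]=E[\nabla w\cdot\nabla u]-\lambda E\operatorname{tr}\nabla^2u,$$

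$$E(\mathcal Lu)^2=E\|\nabla^2u\|_{\rm HS}^2+E\langle H\nabla u,\nabla u\rangle.$$

The lemma follows from the pointwise bounds $-2\lambda\operatorname{tr}M-\|M\|_{\rm HS}^2\le n\lambda^2$ and $2a\cdot v-\langle Hv,v\rangle\le\langle H^{-1}a,a\rangle$. ∎

The problem is symmetric in $p$ and $q$, so let $q=e^{-U}$. If $\kappa>0$, the maximum-entropy and Brascamp–Lieb inequalities give $N\le\frac1n\operatorname{tr}\operatorname{Cov}(q)\le1/\kappa$. Thus $\theta\le1$.

### The regular case

Assume that $p$ is finitely supported and that $U$ is smooth, with $\kappa I\preceq\nabla^2U\preceq LI$ and $\kappa>0$. Theorem 1 applies. By (9),

$$w_x(y):=\log\rho_s(x,y)=2s\,x\cdot y-\phi(x)-\psi(y),$$

where $\psi(y)=\log\sum_xp(x)e^{2sx\cdot y-\phi(x)}$. Differentiation gives

$$\nabla\psi(y)=2sE[X|Y=y],\qquad \nabla^2\psi(y)=4s^2\operatorname{Cov}(X|Y=y).$$

Both are bounded, and

$$E\big[\nabla w_X(Y)\nabla w_X(Y)^{\mathsf T}\mid Y\big]=\nabla^2\psi(Y).\tag{14}$$

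Given $X=x$, the variable $Y$ has density $e^{-\ell_x}$ with $\ell_x=U-w_x$. Its Hessian $H=\nabla^2U+\nabla^2\psi$ **does not depend on $x$**.

For every $\lambda$, the function

$$(1-\lambda)w_x-\lambda\ell_x=w_x-\lambda U$$

equals $-s\,d(x,y)$ plus a function of $x$ plus a square-integrable function of $y$. It is therefore a competitor in the definition of $s^2V_\infty$. Applying the lemma conditionally on $X$ gives

$$s^2V_\infty(\pi_s)\le n\lambda^2+(1-\lambda)^2\tau,\qquad \tau:=E\langle H^{-1}\nabla w_X,\nabla w_X\rangle.\tag{15}$$

To evaluate $\tau$, condition on $Y$ instead. By (14),

$$\tau=E\operatorname{tr}(H^{-1}\nabla^2\psi)=n-E\operatorname{tr}(H^{-1}\nabla^2U)\le n-\kappa E\operatorname{tr}H^{-1}.$$

Next apply the lemma, conditionally on $X$ and with $\lambda=0$, to each coordinate of $Y$. Together with the maximum-entropy bound, this gives

$$E\operatorname{tr}H^{-1}\ge E|Y-E[Y|X]|^2\ge\frac n{2\pi e}e^{2\mathsf h(Y|X)/n}=nNe^{-2R_s/n}.$$

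Hence $\tau\le n\beta_s$. Choosing $\lambda=\beta_s/(1+\beta_s)$ in (15) yields

$$s^2V_\infty(\pi_s)\le \frac{n\beta_s}{1+\beta_s}.$$

By Theorem 1, this is (4).

### Approximation

Choose regular pairs $(p_k,q_k)\to(p,q)$ in $W_2$ with $\liminf\theta_k\ge\theta$, as follows. The laws $p_k$ are any finitely supported approximations of $p$.

If $\kappa>0$, take $q_k=q*N(0,\epsilon_kI)$ with $\epsilon_k\to0$. Its potential is smooth, with Hessian between $\kappa(1+\kappa\epsilon_k)^{-1}I$ and $\epsilon_k^{-1}I$ [20], and its entropy is at least that of $q$. If $\kappa=0$, first multiply the density of $q$ by $e^{-\epsilon_k|y|^2}$ and normalize, and then convolve.

Glue any coupling of $(p,q)$ to optimal couplings of $(p_k,p)$ and $(q,q_k)$, forming a Markov chain $X_k-X-Y-Y_k$. This does not increase mutual information, and the construction also works in reverse. Hence

$$\sup_R\big|\sqrt{\mathsf D_k(R)}-\sqrt{\mathsf D(R)}\big|\le W_2(p_k,p)+W_2(q_k,q)\to0.\tag{16}$$

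Let $F$ and $F_k$ denote the Lagrangian values for $(p,q)$ and $(p_k,q_k)$. Since $F(s)=\inf_R\{R+s\mathsf D(R)\}$, we get $F_k\to F$ pointwise.

Each $F_k$ is concave, and $F_k-\frac n2\log s$ is convex by the regular case. The limit has both properties, so it is differentiable with locally Lipschitz derivative. By Step 1 of Section 3, $F'=D_s$. It follows that $D_{k,s}\to D_s$ and $R_{k,s}\to R_s$.

Integrating (4) for $(p_k,q_k)$ and passing to the limit gives

$$D_s-D_t\le\int_s^t\frac{n\beta_r}{1+\beta_r}\frac{dr}{r^2}\qquad(0<s<t).$$

Together with $R_s=F(s)-sD_s$, this proves (4) in general.

### The consequences

Every coupling of $(p_k,q_k)$ has finite mutual information. So (16) gives $D_\infty=\lim_{R\to\infty}\mathsf D(R)=W_2^2$. Letting $t\to\infty$ in the last display proves item 1.

For items 2 and 3, we may assume that $p$ is not a point mass. Then $R_s>0$ for $s>0$. Otherwise (9) would make $x\cdot y$ a sum $f(x)+g(y)$ almost everywhere under $\mu$.

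Let $\zeta$ be continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $\zeta'>0>\zeta''$. We have $\mathsf D(R_s)=D_s$ and

$$dD_s=-\frac{d\zeta(R_s)}{s\zeta'(R_s)}.$$

Therefore $\mathsf D$ is convex in $\zeta(R)$ on the range of $R_s$ if $s\zeta'(R_s)$ is nondecreasing. That condition reads

$$sR_s'\le-\zeta'(R_s)/\zeta''(R_s)\quad\text{a.e.}$$

For $\zeta=-e^{-2R/n}$, the right side is $n/2$. For $\zeta=\sqrt{1-\theta e^{-2R/n}}$, it is $n\beta_s/(1+\beta_s)$. Both conditions hold by (4).

Beyond the range of $R_s$, the nonincreasing function $\mathsf D$ is constant, so convexity persists. Finally, a convex function vanishing at the origin has a nondecreasing ratio to its argument. Applied to $\mathsf D-W_2^2$ as a function of $e^{-2R/n}$, this gives the last claim of item 2.

### Equality

Let $p=N(0,a^2I)$ and $q=N(0,b^2I)$, so $\theta=1$. Then $\pi_s$ is Gaussian, with coordinate correlation $r$ determined by $r/(1-r^2)=2sab$. Thus $R_s=-\frac n2\log(1-r^2)$ and $\beta_s=r^2$. Direct computation gives

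$$sR_s'=\frac{nr^2}{1+r^2},\qquad s(D_s-W_2^2)=\frac{nr}{1+r}\xrightarrow[s\to\infty]{}\frac n2.\qquad∎$$

## 6. Two hypotheses that cannot be dropped

**Log-concavity in Theorem 3.** Without it, item 1 fails in $\mathbb R^5$ for any constant in place of $n/2$.

Let $\omega$ be uniform on the unit circle, $L>1$, and $2a^2=L^2-1$. Let $p$ be the equal mixture of the laws of $(L\omega,0,a)$ and $(0,L\omega,-a)$ in $\mathbb R^2\times\mathbb R^2\times\mathbb R$. Let $q$ be its reflection in the last coordinate.

The quantity $\Delta-(2L^2-2)$ equals $L^2|\omega-\omega'|^2$ when $X$ and $Y$ use the same plane, and equals $2$ otherwise. So $W_2^2=2L^2-2$. By symmetry, the normalization of $e^{-sd}\mu$ has marginals $p$ and $q$, and hence equals $\pi_s$. For fixed $s$, its same-plane mass tends to zero as $L\to\infty$. Thus $\liminf_{L\to\infty}(D_s-W_2^2)\ge2$ for every $s>0$.

**Finiteness of $\mathcal Y$ in Theorem 2(a).** Let $X=\pm1$ be equiprobable, let $\mathcal Y=\mathbb R$, and use squared error. At the optimum $Y=E[X|Y]$, so

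$$D=1-EY^2,\qquad I(X;Y)=\sum_{k\ge1}\frac{EY^{2k}}{2k(2k-1)}.$$

By Jensen's inequality, $Y=\pm m$. For $s>\frac12$, the optimal $m$ is the positive solution of $m=\tanh(2sm)$. The only unbiased estimator is constant, so $V_0=4m^2(1-m^2)$. On the other hand,

$$-D_s'=\frac{V_0}{1-2s(1-m^2)}>V_0.$$

The difference comes from the motion of the reproduction points. The limit in Theorem 2(b) accounts for it.
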